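\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}
\def\Pic{\operatorname{Pic}}
\def\Gr{\operatorname{Gr}}
\def\GL{\operatorname{GL}}
\def\Sp{\operatorname{Sp}}
\def\gr{\operatorname{gr}}
\def\ad{\operatorname{ad}}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\sP{\mathscr P}
\def\sR{\mathscr R}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
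\def\fg{\mathfrak g}
\def\fd{\mathfrak d}

\title[Flat and nonflat horospherical structures]{Flat and nonflat geometric structures\\ modeled on horospherical varieties\\ of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth nonhomogeneous projective horospherical variety of Picard number one. S.~Kim stated that every geometric structure modeled on $X$ on a Fano manifold of Picard number one is locally flat. We show that this is false for two of the varieties $X$. We then give a short proof, for every $X$, that such a structure is locally flat if and only if one equality of first Chern classes holds. The proof needs no Cartan connection or prolongation theorem for the nonreductive group $\Aut(X)$.
\end{abstract}

\maketitle

\section*{Introduction}

On a Fano manifold $M$ of Picard number one, the tangent directions of the minimal rational curves often define a geometric structure away from a subvariety of codimension two. To recognize $M$ from these directions, one shows that the structure is locally flat. For the rational homogeneous models attached to a long root, this was done by Jun-Muk Hwang, Ngaiming Mok and Jaehyun Hong (\cite{HM97}, \cite{Mok}, \cite{HH}).

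Another class of models consists of the smooth nonhomogeneous projective horospherical varieties $X$ of Picard number one, listed by Boris Pasquier in \cite{Pa}. The open orbit $X^o$ of $\Aut(X)$ carries an invariant filtered $G_0$-structure, its \emph{standard structure}. Shin-young Kim defined a \emph{geometric structure of $M$ modeled on $X$} as a $G_0$-structure on the complement $M^o$ of a subvariety of codimension at least two. The main theorem of \cite{Ki}, Theorem 4.7, asserts that every such structure on a Fano manifold of Picard number one is locally equivalent to the standard one.

Our aim is a short proof of this assertion. It cannot be proved in its stated generality, because it is false.

\begin{theoremA}[Theorem \ref{nonflat}]
Let $X$ be $(C_2,\alpha_2,\alpha_1)$ or $(B_3,\alpha_1,\alpha_3)$, of dimension $n=5$ or $9$ respectively. Every projective manifold of dimension $n$, for instance $\PP^n$, has a geometric structure modeled on $X$ that is nowhere locally equivalent to the standard structure.
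\end{theoremA}

One numerical hypothesis is missing. The orbit $X^o$ is a vector bundle over a flag variety $Y$, and every $G_0$-structure has a distribution $V\subset TM^o$ that corresponds to the fibers. On $X^o$ itself, $i\,c_1(V)=e\,c_1(X)$ for the integers $e,i$ tabulated in Section \ref{standard}.

\begin{maintheorem}[Theorem \ref{main}]
Let $X$ be any of Pasquier's nonhomogeneous varieties. A geometric structure modeled on $X$ on a Fano manifold $M$ of Picard number one is equivalent to the standard structure near every point of $M^o$ if and only if
\begin{equation}\label{star}
i\,c_1(V)=e\,c_1(M)\quad\text{in } H^2(M^o,\ZZ)\cong\ZZ. \tag{$*$}
\end{equation}
\end{maintheorem}

Thus we obtain Kim's conclusion under one additional hypothesis, which is necessary and can be tested on a single complete curve. For the varieties not named in Theorem A, we do not know whether \eqref{star} holds automatically.

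Kim's argument applies a criterion of Tohru Morimoto (\cite{Mo}) to produce a Cartan connection for $\Aut(X)$; Remark \ref{gap} locates the step that fails. The closest later work is that of Hwang and Qifeng Li (\cite{HL1}, \cite{HL2}) and of Hong and Kim (\cite{HK}, using \cite{HoMo}). They assume that the varieties of minimal rational tangents of $M$ are those of $X$, and Theorem A does not contradict their results. They prolong the $G_0$-structure and remove the obstructions family by family.

We instead divide by $V$. The quotient is a classical parabolic geometry. It develops onto $Y$ by an argument of Indranil Biswas and Benjamin McKay (\cite{BM}), in the foliated form due to Biswas and Sorin Dumitrescu (\cite{BD}). What remains is a linear differential equation on $Y$, which the Bernstein--Gelfand--Gelfand resolution solves. Minimal rational curves are needed only to form the quotient in four cases, where we adapt the method of \cite{HM97}. The idea of passing to the semisimple part of $\Aut(X)$ already appears, for Lie algebra cohomology, in \cite{Ki} and \cite{HK}. We use the definitions of \cite{Ki}, but none of its results.

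Section \ref{tools} states the classical results that we use, and Section \ref{standard} describes the models. Theorem A is proved in Section \ref{counter}. In Section \ref{transverse} we construct the map to $Y$, and in Section \ref{flatness} we deduce the Main Theorem. Everything is complex and holomorphic, and manifolds are connected.

\section{Cartan connections, resolutions and rational curves}\label{tools}

\begin{definition}
Let $\fm=\bigoplus_{p<0}\fg_p$ be a graded Lie algebra generated by $\fg_{-1}$, and $G_0$ a closed group of graded automorphisms of $\fm$. A subbundle $D\subset TN$ has \emph{type $\fm$} if the iterated brackets of its sections filter $TN$ by subbundles and each $\gr T_xN$ is isomorphic to $\fm$. A \emph{frame} is a graded Lie algebra isomorphism $\fm\to\gr T_xN$. A \emph{$G_0$-structure} is a principal $G_0$-subbundle of the bundle of frames. An \emph{equivalence} is a biholomorphism whose differential carries one structure onto the other.
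\end{definition}

Let $L$ be a simply connected simple group with center $Z$; a bar denotes the quotient by $Z$. Fix a simple root $\alpha$. Let $E$ be the element of the Cartan subalgebra on which $\alpha$ is $1$ and the other simple roots vanish. Its eigenspaces give a gradation $\fl=\bigoplus\fl_p$, with negative part $\fl_-$. Let $P=L_0\ltimes P_+$ be the parabolic subgroup with Lie algebra $\fl_{\geq0}$, and let $Y=L/P$, with base point $o$.

An $L_0$-module $F$, with $P_+$ acting trivially, gives a homogeneous bundle $L\times_PF$. For $F=\fl_{-1}$ this is a distribution $D_Y$ of type $\fl_-$, and $\bar L/P_+\to Y$ is an $\bar L_0$-structure.

\begin{theorem}[\cite{Ta}, Section 5 of \cite{Ya}, Section 3.1 of \cite{CS}]\label{tanaka}
Suppose that $Y$ is not a projective space.
\begin{enumerate}
\item The Lie algebra $\fd$ of degree zero derivations of $\fl_-$ equals $\fl_0$, unless the gradation has depth one or is the contact gradation.
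\item Every $\bar L_0$-structure of type $\fl_-$ is induced by a normal Cartan connection of type $(\bar L,\bar P)$, and equivalences lift uniquely to isomorphisms of these connections. In particular, every germ of an automorphism of the structure on $Y$ comes from $L$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Chapter 8 of \cite{BE}, \cite{CSS}, \cite{Ko}]\label{bgg}
Let $U$ be an irreducible $L$-module, and $\cH^j$ the bundle on $Y$ given by the $L_0$-module $H^j(\fl_-,U)$. There is an exact sequence of sheaves
\[
0\longrightarrow U\longrightarrow\cH^0\xrightarrow{\ \delta_0\ }\cH^1\xrightarrow{\ \delta_1\ }\cH^2
\]
in which $\delta_0$ and $\delta_1$ are $L$-invariant linear differential operators. The module $H^1(\fl_-,U)$ is irreducible, and $H^0(Y,\cH^j)=0$ for $j>0$.
\end{theorem}

We also use Frobenius reciprocity: for a finite-dimensional $L$-module $\Gamma$ and a $P$-module $F$,
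\begin{equation}\label{frob}
\Hom_L(\Gamma,H^0(Y,L\times_PF))=\Hom_P(\Gamma,F).
\end{equation}
The eigenvalues of $E$ on $\Gamma/\fl_{>0}\Gamma$ are nonpositive. Hence an $L_0$-module on which $E$ has only positive eigenvalues gives a bundle without nonzero sections.

\begin{proposition}\label{curves}
Let $M$ be an $n$-dimensional Fano manifold of Picard number one, and $M^o$ the complement of a subvariety of codimension at least two.
\begin{enumerate}
\item $M^o$ is simply connected, and $\Pic M=H^2(M,\ZZ)=H^2(M^o,\ZZ)\cong\ZZ$.
\item There is a \emph{very free} curve $f\colon\PP^1\to M^o$, that is, one with $f^*TM$ ample. Its small deformations move $(f(0),f(\infty))$ in an open set, and those fixing $f(0)$ cover an open set. Every vector bundle on $M^o$ has a finite-dimensional space of sections.
\item There is a \emph{standard} curve $f\colon\PP^1\to M^o$, that is, one with
\[
f^*TM\cong\cO(2)\oplus\cO(1)^p\oplus\cO^{n-1-p}.
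\]
The small deformations of any standard curve are standard and move $f(0)$ in an open set. The tangent directions at $0$ of those fixing $f(0)$ fill a $p$-dimensional submanifold of $\PP T_{f(0)}M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fano manifolds are rationally connected and simply connected, and removing a subvariety of codimension two changes neither $\pi_1$ nor $H^2$. For the curves and their deformations, see II.3, IV.2 and IV.3 of \cite{Kol}, and Section 1 of \cite{HM99}. Finally, a section of a vector bundle that vanishes to sufficiently high order at a point of a very free curve vanishes on all nearby curves through that point. It is therefore zero.
\end{proof}

\section{The standard structures on horospherical varieties}\label{standard}

By Theorems 0.1 and 1.11 of \cite{Pa}, the varieties $X=(L,\alpha,\beta)$ are those below, and $\Aut(X)$ is a finite quotient of $(L\times\CC^*)\ltimes U$. Here $U$ is irreducible, with the indicated fundamental weight as its highest weight.
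\[
\begin{array}{l|c|c|c|c}
X&U&r&e&i\\ \hline
(B_m,\alpha_{m-1},\alpha_m),\ m\geq3&\varpi_m&2&1&m+2\\
(B_3,\alpha_1,\alpha_3)&\varpi_3&4&2&7\\
(C_m,\alpha_k,\alpha_{k-1}),\ 2\leq k\leq m&\varpi_1&k&1&2m+2-k\\
(F_4,\alpha_2,\alpha_3)&\varpi_4&3&1&6\\
(G_2,\alpha_2,\alpha_1)&\varpi_1&2&1&4
\end{array}
\]
Write $U=U_{-1}\oplus U_0\oplus\cdots$, where $E$ acts on $U_j$ by $j+1-\mu$ and $-\mu<0$ is its lowest eigenvalue. Let $\cU=\cH^0$ be the bundle on $Y$ given by $U_{-1}=U/U_{\geq0}$. It is a quotient of the trivial bundle with fiber $U$, so each $u\in U$ gives a section $s_u$. The last three columns are defined by
\[
r=\operatorname{rank}\cU,\qquad\det\cU=\cO_Y(e),\qquad\det\cU\otimes\det TY=\cO_Y(i).
\]

In every row $r\geq2$, $i>r+1$ and $i>e$. Moreover, $Y$ is not a projective space, $Z$ acts faithfully on $U$, and the longest element $w_0$ of the Weyl group is $-1$. The gradation of $\fl$ has depth one exactly for $(C_m,\alpha_m,\alpha_{m-1})$ and $(B_3,\alpha_1,\alpha_3)$. It is the contact gradation exactly for $(B_3,\alpha_2,\alpha_3)$ and $(G_2,\alpha_2,\alpha_1)$. We call these four cases \emph{special}; in each of them $\alpha$ is a long root.

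\begin{lemma}\label{H1}
The action of $\fl_{-1}$ embeds $U_0$ as a proper subspace of $\Hom(\fl_{-1},U_{-1})$, and the quotient is $H^1(\fl_-,U)$.
\end{lemma}

\begin{proof}
A vector killed by $\fl_{-1}$ is killed by $\fl_-$, so it lies in $U_{-1}$. The lowest weight $\nu$ of $U$ vanishes on the coroot $\alpha^\vee$. Hence $\nu+\alpha$ is a weight of $\Hom(\fl_{-1},U_{-1})$ but not of $U$. The quotient is the $(1-\mu)$-eigenspace of $E$ on the irreducible module $H^1(\fl_-,U)$. Being nonzero, it is the whole module.
\end{proof}

The open orbit $X^o$ is the total space of $\cU$, on which $\CC^*$ acts by scalars and $u\in U$ by translation by $s_u$ (see the proof of Lemma 1.17 of \cite{Pa}, and Section 1 of \cite{GPPS}). The inverse image of $D_Y$ in $TX^o$ has type
\[
\fm=\fl_-\oplus U_{-1},
\]
where $U_{-1}$ is central of degree $-1$. The stabilizer of $0\in\cU_o$ acts on $\fm$ through a connected group $G_0$. This group is generated by the scalings of $U_{-1}$ and the subgroup
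\[
G_0'=L_0\ltimes U_0,
\]
where $U_0$ acts through $\Hom(\fl_{-1},U_{-1})$. The orbit of the obvious frame under $\Aut(X)$ is the \emph{standard structure}. Its orbit under $L\ltimes U$ is a $G_0'$-structure contained in the standard one.

\begin{definition}[cf.\ Definitions 4.2 and 4.3 of \cite{Ki}]\label{geom}
A \emph{geometric structure modeled on $X$} on a projective manifold $M$ is a $G_0$-structure $\sP$ on $(M^o,D)$, where $M\setminus M^o$ is a subvariety of codimension at least two and $D\subset TM^o$ has type $\fm$. We call it \emph{locally flat} if every point of $M^o$ has a neighborhood equivalent to an open subset of $X^o$.
\end{definition}

The $G_0$-submodule $U_{-1}$ defines a subbundle $V\subset D$. Put $Q=D/V$. Each frame in $\sP_x$ gives, through $\fl_{-1}$, a splitting $Q_x\to D_x$, and we call these splittings \emph{admissible}. They form an affine space under the subspace of $\Hom(Q_x,V_x)$ defined by $U_0$.

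If $\sP'\subset\sP$ is a $G_0'$-structure, then $\sR=\sP'/U_0$ is an $L_0$-bundle of frames of $V\oplus\gr(TM^o/V)$. A point of $\sP'$ is the same thing as a point of $\sR$ together with an admissible splitting. On $X^o$, the bundle $V$ is tangent to the fibers, $\sR$ is the pullback of $L/P_+$, and the admissible splittings at $v\in\cU_y$ are the maps $(ds_u)_y|_{D_Y}$ with $s_u(y)=v$.

For a local section $s$ of $\cU$ and a point $y$, choose $u$ with $s_u(y)=s(y)$, and put
\[
\delta s(y)=\bigl[\,d(s-s_u)_y|_{D_Y}\bigr]\in\cH^1_y .
\]
By Lemma \ref{H1}, this makes sense and does not depend on $u$. Translation by $s$ shifts the set of admissible splittings by $\delta s$. Also, $\delta s(y)=0$ exactly when $ds_y|_{D_Y}$ is admissible.

\begin{lemma}\label{delta}
The sequence of sheaves $\cU\xrightarrow{\delta}\cH^1\xrightarrow{\delta_1}\cH^2$ is exact.
\end{lemma}

\begin{proof}
An invariant differential operator $\cU\to\cH^1$ is determined by an $L_0$-map from the space $\Sym(\fl_-^*)\otimes U_{-1}$ of Taylor polynomials at $o$ to $H^1(\fl_-,U)$. This map factors through the $(1-\mu)$-eigenspace $\Hom(\fl_{-1},U_{-1})$ of $E$. If the operator kills every $s_u$, the map kills $U_0$, so it is a multiple of the projection by Schur's lemma. Thus the nonzero operators $\delta$ and $\delta_0$ are proportional.
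\end{proof}

\section{Nonflat geometric structures}\label{counter}

In this section $X$ is $(C_2,\alpha_2,\alpha_1)$ or $(B_3,\alpha_1,\alpha_3)$. Then $\fm$ is abelian, of dimension $n=5$ or $9$, so we are dealing with ordinary $G_0$-structures. These two varieties are known to be hyperplane sections of $\Gr(2,5)$ and of the spinor tenfold. We need only the following linear counterpart of this fact.

\begin{lemma}\label{hyper}
There are a vector space $R$ containing $\fm$ as a hyperplane, and an algebraic group $K\subset\GL(R)$ containing the scalars, such that
\begin{enumerate}
\item the $K$-orbit $\Omega$ of $\fm$ in $\PP R^*$ is open, and its complement has codimension at least two;
\item the image in $\GL(\fm)$ of the stabilizer of $\fm$ in $K$ is $G_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=U_{-1}$ and $B=A\oplus\CC$. For $C_2$, we have $\dim A=2$, $[\fl_0,\fl_0]=\mathfrak{sl}(A)$ and $\fl_{-1}=\Sym^2A$. For $B_3$, we have $\dim A=4$, $[\fl_0,\fl_0]=\mathfrak{sp}(A,\omega)$ and $\fl_{-1}=\wedge^2_0A$, the kernel of $\omega\colon\wedge^2A\to\CC$. In both cases the Lie algebra $\fg_0$ of $G_0$ is spanned by $[\fl_0,\fl_0]$, the independent scalings of $\fl_{-1}$ and $A$, and $U_0=A^*$. The last acts by the contraction $\fl_{-1}\to A$, which is the only nonzero equivariant action up to a scalar.

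For $C_2$, let $R=A\otimes B=(A\otimes A)\oplus A$, and let $K$ be the image of $\GL(A)\times\GL(B)$. The equation of $\fm$ is a $2\times3$ matrix of rank two. So the complement of $\Omega$ is $\PP^1\times\PP^2\subset\PP^5$, of codimension two.

For $B_3$, let $R=\wedge^2B=\wedge^2A\oplus A$, and let $K$ be the image of $\GL(B)$. The equation of $\fm$ is a $2$-form of rank four. So the complement of $\Omega$ is $\Gr(2,5)\subset\PP^9$, of codimension three.

The stabilizer consists of the maps $a\otimes b$, respectively $\wedge^2b$, where
\[
b=\begin{pmatrix}a&0\\u&t\end{pmatrix},\qquad u\in A^*,\quad t\in\CC^*,
\]
and $a\in\GL(A)$, respectively $a\in\CC^*\cdot\Sp(A)$. It is connected, and its Lie algebra acts on $\fm$ as $\fg_0$.
\end{proof}

\begin{theorem}\label{nonflat}
Every projective manifold $M$ of dimension $n$ has a geometric structure modeled on $X$ whose distribution $V$ is not integrable. No nonempty open subset of $M^o$ is then equivalent to an open subset of $X^o$.
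\end{theorem}

\begin{proof}
Let $\mathcal N$ be a line bundle, and $\mathcal E=T^*M\otimes R\otimes\mathcal N$. Let $\Sigma\subset\mathcal E$ be the closed set of maps $T_xM\to R\otimes\mathcal N_x$ that are not injective or whose image does not belong to $\Omega$. The noninjective maps $\CC^n\to\CC^{n+1}$ have codimension two. By Lemma \ref{hyper}(1), $\Sigma$ therefore has codimension two in each fiber.

A section $\psi$ of $\mathcal E$ defines a $G_0$-structure on $M^o=M\setminus\psi^{-1}(\Sigma)$. Its frames at $x$ are the maps $z\colon\fm\to T_xM$ such that
\[
\psi_x\circ z=k|_{\fm}\otimes\ell\quad\text{for some }k\in K\text{ and }0\neq\ell\in\mathcal N_x .
\]
They form a single $G_0$-orbit by Lemma \ref{hyper}(2). Since $V_x$ is a holomorphic function of $\psi_x$, the Frobenius tensor $\wedge^2V\to TM/V$ at $x$ depends only on the $1$-jet of $\psi$ at $x$.

Choose coordinates $x_1,\dots,x_n$ centered at a point $x_0$, and a basis $v_1,\dots,v_n$ of $\fm$ whose first $r$ members span $U_{-1}$. In a local trivialization of $\mathcal N$, consider the germ
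\[
\psi_0=\sum_{j=1}^n dx_j\otimes v_j-x_1\,dx_2\otimes v_n .
\]
Its distribution $V$ contains $\partial_1$ and $\partial_2+x_1\partial_n$, but not their bracket $\partial_n$.

Let $\mathcal I$ be the ideal sheaf of $x_0$. Take $\mathcal N$ so ample that $\mathcal E\otimes\mathcal I^2$ is globally generated and has vanishing $H^1$. The sections of $\mathcal E$ with the same $1$-jet at $x_0$ as $\psi_0$ form a nonempty affine space $S$, and $S\to\mathcal E_x$ is surjective for each $x\neq x_0$. Hence
\[
\dim\{(\psi,x)\in S\times M:\psi_x\in\Sigma\}\leq\dim S+n-2 .
\]
For general $\psi\in S$, the subvariety $\psi^{-1}(\Sigma)$ thus has codimension at least two. The Frobenius tensor of $V$ is nonzero at $x_0$, and so on a dense open set. On $X^o$ it vanishes, because there $V$ is tangent to the fibers over $Y$.
\end{proof}

\begin{remark}
In \cite{Ki}, the set $M\setminus M^o$ is written $\operatorname{Sing}(D)$ and the points of $M^o$ are called general. The only property of $M^o$ used in the proof there is the codimension bound. Although $D=TM^o$ in depth one, one cannot require $M^o=M$ without excluding the standard structure on $X$ itself. Indeed, no locally flat structure on a Fano manifold of Picard number one has $M^o=M$: Theorem \ref{main} and Proposition \ref{develop} would give a submersion $M\to Y$ with positive-dimensional fibers.
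\end{remark}

For the next remark and for Proposition \ref{descend}, we record a computation valid in all the depth one cases. Let $\partial\colon\Hom(\fm,\fg_0)\to\Hom(\wedge^2\fm,\fm)$ be the Spencer map, $\partial\phi(v,w)=\phi(v)w-\phi(w)v$. The element $E$ acts on $\fl_{-1}$, $U_{-1}$, $U_0$ by $-1$, $-\frac12$, $\frac12$. Its eigenvalues are therefore positive on $\Hom(\fm,\fg_0)$ and nonnegative on $\Hom(\wedge^2\fm,\fm)$. Its kernel on the latter space is
\[
N_0=\Hom(\wedge^2U_{-1},\fl_{-1}).
\]
For $c\in N_0$ and $u\in U_0\subset\fg_0$, the relation $u^2=0$ on $\fm$ gives
\begin{equation}\label{cube}
u^3\cdot c=6\,u\circ c(u\,\cdot\,,u\,\cdot\,)\in\Hom(\wedge^2\fl_{-1},U_{-1}).
\end{equation}

\begin{remark}\label{gap}
The proofs of Theorem 1.15 and Proposition 4.4 of \cite{Ki} would give a $G_0$-stable complement to the image of $\partial$. For $(C_2,\alpha_2,\alpha_1)$ there is none. Such a complement would contain $N_0$, and hence the elements \eqref{cube}. Some of these are nonzero, because any $u\neq0$ maps $\fl_{-1}$ onto $U_{-1}$. But they lie in the image of $\partial$: the map $\partial\colon\Hom(\fl_{-1},U_0)\to\Hom(\wedge^2\fl_{-1},U_{-1})$ is injective by Lemma \ref{H1}, and both spaces have dimension six.
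\end{remark}

\section{The transverse geometry and vanishing of sections}\label{transverse}

Now let $X$ be arbitrary and let $M$ be a Fano manifold of Picard number one. Throughout this section, $\sP$ is a geometric structure modeled on $X$ that satisfies \eqref{star}.

\begin{lemma}\label{reduce}
$\sP$ contains a $G_0'$-structure $\sP'$.
\end{lemma}

\begin{proof}
The character $\chi=(\det_{U_{-1}})^{i}(\det_{\fm})^{-e}$ of $G_0$ is trivial on $G_0'$. It is nontrivial on the scalings of $U_{-1}$, since $i\neq e$. Thus $G_0'$ is the identity component of $\ker\chi$. The line bundle associated with $\chi$ is
\[
\Lambda=(\det V)^{i}\otimes(\det TM^o)^{-e}.
\]
Meromorphic functions extend across codimension two. Applying this to the ratios of the Pl\"ucker coordinates of $V$, we see that $V$ is algebraic. So $\Lambda$ extends to $M$, and it is trivial by \eqref{star}. A trivialization reduces $\sP$ to $\ker\chi$. As $M^o$ is simply connected, a connected component of this reduction is a $G_0'$-structure.
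\end{proof}

Fix $\sP'$ and put $\sR=\sP'/U_0$. By Grothendieck's theorem (\cite{Gr}), the pullback of $\sR$ by a map $f\colon\PP^1\to M^o$ is induced from $\cO(1)$ by a cocharacter $h$ of $L_0$, unique up to conjugacy. We call $h$ the \emph{type} of $f$. The splitting degrees of an associated bundle along $f$ are the eigenvalues of $h$.

The next two lemmas are needed only in the special cases. They adapt the method of \cite{HM97}; compare also \cite{HL1} and \cite{HK}.

\begin{lemma}\label{type}
In the special cases there is a nonempty open family of standard curves in $M^o$ that either all have type $-\alpha^\vee$ or all have type $-E$. The second possibility can occur only in the contact cases.
\end{lemma}

\begin{proof}
Let $f$ be standard, and let $d\in\ZZ$ be the value on $h$ of the character that defines $\cO_Y(1)$. Then $\deg f^*V=ed$ and $p+2=\deg f^*TM=id$. So $d\geq1$ and $p\geq i-2>r-1$. By Proposition \ref{curves}(3), the standard curves are not all tangent to $V$. Take a connected open family of standard curves that are not everywhere tangent to $V$, and let $f$ be a member. The only line subbundle of $f^*TM$ of degree at least two is the tangent line, so all the degrees of $f^*V$ are at most one.

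In depth one, $U_0\cong U_{-1}^*$ and $H^1(\PP^1,f^*V^*)=0$. So there is an admissible splitting along $f$, and $f^*TM\cong f^*V\oplus f^*Q$. The degrees of $f^*Q$ therefore lie in $\{0,1,2\}$, and $2$ occurs exactly once. For $C_m$, we have $L_0=\GL(U_{-1})$ and $Q=\Sym^2V$, so $f^*V$ has degrees $(1,0,\dots,0)$. For $B_3$, the degrees of $f^*Q$ have the form $d,\ d\pm a,\ d\pm b$ with $a\geq b\geq0$, so $(d,a,b)=(1,1,0)$. In both cases these degrees determine the type, and they are the eigenvalues of $-\alpha^\vee$.

In the contact cases $r=2$ and $e=1$, so $f^*V$ has degrees $(1,d-1)$ with $d\in\{1,2\}$. For $G_2$ this determines the type, as $L_0=\GL(U_{-1})$. For $B_3$, we have $Q=W\otimes\mathfrak{sl}(V)$, where $W$ is an associated bundle of rank two with $\det W=\det V$. Let $a\geq1$ be the larger degree of $f^*W$. The inverse image of $\cO(a)\otimes f^*\mathfrak{sl}(V)$ in $f^*D$ has rank five and degree $d+3a$. A subbundle of $f^*TM$ of rank five has degree at most six, so $a=1$ and $f^*W\cong f^*V$. In both cases the type is $-\alpha^\vee$ if $d=1$, and $-E$ if $d=2$.
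\end{proof}

\begin{lemma}\label{sweep}
Suppose that the curves of Lemma \ref{type} have type $h=-\alpha^\vee$, and let $x=f(0)$ for one of them. Let $\sigma\colon\sP'\to F$ be an equivariant holomorphic map to an algebraic $G_0'$-module, and let $F_x$ be the submodule spanned by $\sigma(\sP'_x)$. Then $E$ has no positive eigenvalue on $F_x$, and $h$ vanishes on the kernel of $E$ in $F_x$.
\end{lemma}

\begin{proof}
Superscripts will denote eigenvalues of $h$. Let $\xi\in\fl_{-1}$ be a root vector for $-\alpha$. Since $\alpha$ is long, the eigenvalues of $h$ on $\fl\oplus U$ lie in $\{0,\pm1\}$, apart from $2$ on $\CC\xi$ and $-2$ on the opposite root space. In particular, the bundle associated with $U_0$ has vanishing $H^1$ along $f$. So $f^*\sP'$ itself is induced from $\cO(1)$ by $h$.

Let $z\in\sP'_x$ be a frame in this reduction. Then $\sigma(z)\in F^{\geq0}$, because negative line bundles have no sections. Also, $z(\xi)$ is tangent to $f$, because $\xi$ defines a line subbundle of degree two.

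The connected subgroup $J\subset G_0'$ with Lie algebra $(\fg_0')^{\geq0}$ preserves $F^{\geq0}$ and $\CC\xi$. Consider the closed subvariety
\[
S=\{z\in\sP'_x:\sigma(z)\in F^{\geq0}\}/J\subset\sP'_x/J .
\]
Its image under $z\mapsto[z(\xi)]$ contains the tangent directions of all nearby curves through $x$, so $\dim S\geq p$. On the other hand, $\ad\xi$ is injective on the $(-1)$-eigenspace of $h$, by the representation theory of $\mathfrak{sl}_2$. Hence
\[
\dim\sP'_x/J=\dim(\fg_0')^{-1}\leq\dim(\fl_{-1}\oplus U_{-1})^{1}\leq p,
\]
where the last inequality holds because the ample part of $f^*D$ lies in that of $f^*TM$. Thus $S=\sP'_x/J$, and $F_x\subset F^{\geq0}$.

Finally, $h\equiv-\kappa E$ modulo $[\fl_0,\fl_0]$ for some $\kappa>0$. On the $w$-eigenspace of $E$ in $F_x$, the eigenvalues of $h$ are nonnegative and have average $-\kappa w$. Both assertions follow.
\end{proof}

\begin{proposition}\label{descend}
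The distribution $V$ is integrable, and $D$ and $\sR/Z$ descend to an $\bar L_0$-structure of type $\fl_-$ on each local leaf space.
\end{proposition}

\begin{proof}
If the depth is at least two, then $V$ is the kernel of the bracket $D\times D\to TM^o/D$. Thus $[V,D]\subset D$. The Jacobi identity shows that $V$ is integrable, and $D$ descends to a distribution of type $\fm/U_{-1}=\fl_-$.

In depth one, apply Lemma \ref{sweep} to the intrinsic torsion of $\sP'$. This is the class of the torsion of any local connection in
\[
F=\Hom(\wedge^2\fm,\fm)/\partial\Hom(\fm,\fg_0').
\]
Its component in $N_0$ is, up to sign, the Frobenius tensor of $V$. The lemma gives $F_x\subset N_0$, and shows that $E$ and $h$ kill $F_x$. These two elements generate $\fl_0$ as an ideal, and $U_0$ raises the eigenvalues of $E$. So all of $\fg_0'$ kills $F_x$. For $C_m$ it follows that $F_x=0$, since there is no nonzero invariant map $\wedge^2U_{-1}\to\Sym^2U_{-1}$.

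For $B_3$, in the notation of Lemma \ref{hyper}, the $\fl_0$-invariants of $N_0$ are spanned by the projection $c\colon\wedge^2A\to\wedge^2_0A$. We check that $U_0$ does not kill its class in $F$. A nonzero $u\in A^*$ maps $\wedge^2_0A$ onto the hyperplane $\ker u\subset A$. For $v,w$ in this hyperplane, $u(c(v,w))$ is $\omega(v,w)$ times a fixed nonzero vector. So the elements \eqref{cube} are not all zero, and they span a copy of the irreducible $20$-dimensional $\Sp(A)$-module $\Sym^3A^*$. On this copy $E$ acts by $\frac32$. The $\frac32$-eigenspace of $\Hom(\fm,\fg_0')$ is $\Hom(\fl_{-1},U_0)$, whose irreducible summands have dimensions $4$ and $16$. So the copy survives in $F$, and again $F_x=0$.

The points $x$ fill an open set, so $V$ is integrable in all cases.

Locally, $\sR/Z$ is now a family of $\bar L_0$-structures on the leaf space. Its derivative along the leaves is a section, over $M^o$, of the bundle associated with $\Hom(U_{-1},\fd/\fl_0)$. Outside the special cases this module is zero, by Theorem \ref{tanaka}(1). In the special cases, $E$ acts on it by $\mu>0$. If the curves of Lemma \ref{type} have type $-\alpha^\vee$, the section vanishes by Lemma \ref{sweep}. If they have type $-E$, it vanishes because the bundle is negative on them. Hence $\sR/Z$ descends.
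\end{proof}

\begin{proposition}\label{develop}
There are a submersion $\pi\colon M^o\to Y$ with $\ker d\pi=V$ and $d\pi^{-1}(D_Y)=D$, and an isomorphism $\sR\cong\pi^*(L/P_+)$ that induces $d\pi$ on $\gr(TM^o/V)$. In particular, $V\cong\pi^*\cU$.
\end{proposition}

\begin{proof}
We follow \cite{BM} and \cite{BD}. The Cartan connections given by Theorem \ref{tanaka}(2) on the local leaf spaces pull back and glue. They define an $\bar L$-bundle on $M^o$ with a connection and a reduction to $\bar P$. A vector bundle on $\PP^1$ with a connection is trivial. Along a very free curve $f$, the curvature is therefore a section of the negative bundle $\wedge^2f^*T^*M\otimes\fl$, and it vanishes. These curves cover an open set, so the connection is flat.

Since $M^o$ is simply connected, the $\bar L$-bundle has a flat trivialization, in which the reduction becomes a map $\pi\colon M^o\to Y$. On each local leaf space $\pi$ is the developing map of a flat Cartan connection, hence a local equivalence. This gives $\sR/Z\cong\pi^*(\bar L/P_+)$. The local lifts of this isomorphism to $\sR$ form a finite covering of $M^o$, so there is a global lift.
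\end{proof}

\begin{proposition}\label{vanish}
If a homogeneous vector bundle $\cF$ on $Y$ has $H^0(Y,\cF)=0$, then $H^0(M^o,\pi^*\cF)=0$.
\end{proposition}

\begin{proof}
Put $\cF_k=\cF\otimes(\cU^*)^{\otimes k}$ and $\Gamma_k=H^0(M^o,\pi^*\cF_k)$. As $\cU^*$ is a subbundle of the trivial bundle with fiber $U^*$, we have $H^0(Y,\cF_k)=0$. We prove that $\Gamma_k=0$ by descending induction on $k$.

Choose a very free curve $f$ such that $(\pi f(0),\pi f(\infty))$ lies in the open $L$-orbit in $Y\times Y$, which is the orbit of $(o,w_0o)$. The fibers $\cU^*_o$ and $\cU^*_{w_0o}$ are the eigenspaces of $E$ on $U^*$ for $\mu$ and $-\mu$, so they meet in zero. A section of $f^*\pi^*\cU^*$ is a constant vector of $U^*$, and must therefore vanish. Thus $f^*\pi^*\cU^*$ is negative. For large $k$, the bundle $\pi^*\cF_k$ is then negative on $f$ and on its small deformations, so $\Gamma_k=0$.

Suppose that $\Gamma_{k+1}=0$. Since $V\cong\pi^*\cU$, differentiation along the fibers of $\pi$ maps $\Gamma_k$ to $\Gamma_{k+1}$. So every element of $\Gamma_k$ is locally pulled back from $Y$, and $\fl$ acts on $\Gamma_k$ by Lie derivatives. This space is finite-dimensional and $L$ is simply connected, so $\Gamma_k$ is an $L$-module. Evaluation at any $x\in M^o$ is equivariant under the connected stabilizer of $\pi(x)$, and hence is zero by \eqref{frob}. Thus $\Gamma_k=0$.
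\end{proof}

\section{Local flatness}\label{flatness}

\begin{theorem}\label{main}
Let $X$ be any variety in the table of Section \ref{standard}. A geometric structure modeled on $X$ on a Fano manifold $M$ of Picard number one is locally flat if and only if it satisfies \eqref{star}.
\end{theorem}

\begin{proof}
Assume \eqref{star}, and take $\sP'$ and $\pi$ as in Section \ref{transverse}. We apply Proposition \ref{vanish} three times.

Through $V\cong\pi^*\cU$, each $a\in\cU_y$ defines a vector field $\tilde a$ on $\pi^{-1}(y)$. The brackets of these fields form a section of $\pi^*\Hom(\wedge^2\cU,\cU)$. Since $E$ acts on $\Hom(\wedge^2U_{-1},U_{-1})$ by $\mu>0$, this section vanishes, and the fields commute.

Call a local biholomorphism $\varphi$ from $M^o$ to $X^o$ a \emph{chart} if it commutes with the projections to $Y$ and sends each $\tilde a$ to the constant field $a$. Charts exist near every point: take a local section $j$ of $\pi$ and invert the map $a\mapsto\exp(\tilde a)\,j(y)$, defined for small $a\in\cU_y$. Any two charts differ locally by translation by a section of $\cU$.

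A chart carries $D$, $V$ and $\sR$ to their standard counterparts. It is thus an equivalence as soon as it matches the admissible splittings. The difference between the splittings of $\sP'$ and the standard ones is a local section $\theta_\varphi$ of $\pi^*\cH^1$, and
\[
\theta_{\varphi+s}=\theta_\varphi+\pi^*\delta s .
\]
The derivative of $\theta_\varphi$ along the fibers is therefore independent of $\varphi$. It is a global section of $\pi^*(\cH^1\otimes\cU^*)$. It vanishes, because $\cH^1\otimes\cU^*\subset\cH^1\otimes U^*$ has no sections on $Y$. So $\theta_\varphi$ comes locally from $Y$.

Now $\delta_1\theta_\varphi$ is defined and is independent of $\varphi$. It is a global section of $\pi^*\cH^2$, so it vanishes as well. By Lemma \ref{delta}, locally $\theta_\varphi=\pi^*\delta s$. Then $\varphi-s$ is an equivalence, and the structure is locally flat.

Conversely, assume that the structure is locally flat. Each local equivalence pulls back the standard $G_0'$-structure, and so trivializes locally the line bundle $\Lambda$ from the proof of Lemma \ref{reduce}. It suffices to show that the transition functions are locally constant, since then $c_1(\Lambda)=0$.

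Let $\varphi$ be a germ of an automorphism of the standard structure. It descends to $Y$. By Theorem \ref{tanaka}(2), after composing with an element of $L$, we may assume that it covers the identity. An element of $G_0$ acting trivially on $\fm/U_{-1}$ is a scalar on $U_{-1}$, so $d\varphi|_V$ is multiplication by a function $t$. Since $r\geq2$, equality of mixed partial derivatives shows that $t$ is constant on the fibers. Thus
\[
\varphi(v)=t(y)v+s(y)\qquad(v\in\cU_y).
\]

As $\varphi$ preserves admissible splittings, $\delta(ts_u+s)(y)=0$ for all $u$ in an open subset of $U$. The part linear in $u$ says that $dt_y|_{D_Y}\otimes\cU_y$ has zero image in $\cH^1_y$. The covectors $\eta\in\fl_{-1}^*$ with $\eta\otimes U_{-1}\subset U_0$ form a proper submodule by Lemma \ref{H1}, and $\fl_{-1}^*$ is irreducible. So $dt$ vanishes on $D_Y$. The brackets of $D_Y$ generate $TY$, so $t$ is constant. The transition function is $\chi(t)=t^{r(i-e)}$, and \eqref{star} follows.
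\end{proof}

\end{document}
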